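# A short proof of well-posedness for Dirichlet gratings at a propagative wave number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Kirsch proved that plane-wave scattering by a locally perturbed Dirichlet grating is well posed even when the incident wave has the quasi-momentum of a guided mode. Uniqueness requires a constraint, which they derived from limiting absorption by singular perturbation theory. We give a simpler proof. The constraint is orthogonality to the guided modes in an $H^1$ inner product, and a one-line identity shows that solutions at nearby complex wave numbers satisfy a version of it exactly. We also give a short, self-contained treatment of the local perturbation.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^2$ be the domain above a $2\pi$-periodic, non-self-intersecting Lipschitz curve $\Gamma$. Let $\tilde D$ be a domain that coincides with $D$ outside a compact subset of $\{|x|<R\}$, called the *defect*. Fix $k>0$ and a height $h>R$ above $\Gamma$, and put
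$$Q=D\cap\{0<x_1<2\pi\},\qquad Q_h=Q\cap\{x_2<h\}.$$

A *solution* in $D$ or $\tilde D$ is a weak solution of $\Delta u+k^2u=-f$ that is $H^1$ on bounded sets and vanishes on the boundary. The source $f$ is zero unless one is mentioned. Solutions are extended by zero to $\mathbb R^2$.

Let $\beta(\omega)=\sqrt{k^2-\omega^2}$, with positive imaginary part for $|\omega|>k$. A function is *$a$-quasiperiodic* if it is $e^{iax_1}$ times a $2\pi$-periodic function. It is *upward* if it has a Rayleigh expansion
$$\sum_{n\in\mathbb Z} c_n\,e^{i(n+a)x_1+i\beta(n+a)(x_2-h)}\qquad(x_2>h).$$
Let $M_a$ be the space of upward $a$-quasiperiodic solutions in $D$. The number $a$ is *propagative* if $M_a\ne0$, and a *cut-off value* if $|n+a|=k$ for some $n\in\mathbb Z$. Away from cut-off values, $M_a$ is finite dimensional and its elements decay exponentially in $x_2$ (see §2).

The standing assumptions of [HK] are:

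- **(A1)** No cut-off value is propagative.
- **(A2)** The Hermitian form $B(\phi,\phi')=-2i\int_Q\partial_1\phi\,\overline{\phi'}$ is nondegenerate on every $M_a$.
- **(A3)** The only solution in $H^1_0(\tilde D)$ is zero.

For $a$ modulo $1$, fix a splitting $M_a=M_a^+\oplus M_a^-$ with $\pm B$ positive definite on $M_a^\pm$. The eigenspace splittings used in [HK] are of this kind. Put $M^\pm=\sum_aM_a^\pm$. Fix $\sigma>R+1$ and smooth functions $\chi_\pm(x_1)$ equal to $1$ for $\pm x_1\ge\sigma$ and to $0$ for $\pm x_1\le\sigma-1$.

A function $w$ is *outgoing* (the open waveguide radiation condition) if, on $D\cap\{|x|>R\}$,
$$w=z+p,\qquad p=\chi_+\phi^++\chi_-\phi^-,\qquad \phi^\pm\in M^\pm,$$
where the *radiating part* $z$ is $H^1$ on $\{x_2<H\}$ for every $H$, and
$$\|(\partial_t-i\beta)\hat z(\cdot,t)\|_{L^2(\mathbb R)}\to0\qquad(t=x_2\to\infty).\tag{1}$$
The hat denotes the unitary Fourier transform in $x_1$.

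The following is the main theorem of [HK], Theorem 4.4, together with the limiting absorption principle from which it is derived there.

**Theorem.** *Let $|\theta|<\pi/2$ and $u^{in}=e^{ik(x_1\sin\theta-x_2\cos\theta)}$. Suppose that $\alpha=k\sin\theta$ is not a cut-off value.*

**(i)** *There is exactly one $\alpha$-quasiperiodic solution $u$ in $D$ such that $u-u^{in}$ is upward and*
$$\int_Q(\sin\theta\,\partial_1u-iku)\,\bar\phi=0\qquad\text{for all }\phi\in M_\alpha.\tag{2}$$
*For complex $\kappa\neq k$ near $k$, in particular for $\kappa=k+i\varepsilon$, the unconstrained problem with wave number $\kappa$ and angle $\theta$ has a unique solution $u_\kappa$. Moreover $\|u_\kappa-u\|_{H^1(Q_H)}=O(|\kappa-k|)$ for every $H$.*

**(ii)** *Under (A1)–(A3), there is exactly one solution $\tilde u$ in $\tilde D$ such that $\tilde u-u$ is outgoing. The radiating part $z$ of $\tilde u-u$ satisfies the Sommerfeld conditions:*

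- **(S1)** *$(1+x_1^2)^{\rho/2}z$ is $H^1$ on $\{x_2<H\}$ for all $H$ and all $\rho<1$.*
- **(S2)** *$z=O(r^{-1/2})$ and $\partial_rz-ikz=o(r^{-1/2})$ as $r=|x|\to\infty$, uniformly in each closed half-plane above $\Gamma$.*
- **(S3)** *$\|\partial_rz-ikz\|_{H^{-1/2}(S_r)}\to0$ as $r\to\infty$, where $S_r=D\cap\{|x|=r\}$.*

### Earlier proofs

Hu and Kirsch obtain (i) from an abstract singular perturbation theorem [K23, Theorem 2.7], which goes back to Colton and Kress. To apply it, they:

1. show that the cell operator has Riesz number one;
2. prove invertibility for $\operatorname{Im}\kappa>0$, using Hölder regularity at the boundary and the uniqueness theorem of [CR];
3. differentiate the operator, including its Dirichlet-to-Neumann series, and identify the derivative with an integral over $Q$;
4. prove that the projected derivative is injective.

The most recent treatments I know are by Hu, Kirsch and Zhong [HKZ] for bi-periodic layers and by Xiang and Hu [XH] for elastic gratings. Both still use the singular perturbation theorem. In [HKZ], item 2 is simplified by writing the equation as a self-adjoint quadratic pencil.

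For (ii), [HK] refers to the companion paper [HK2]. That paper constructs an exterior Dirichlet-to-Neumann operator and draws on [KL, K22].

### What is new

The theorem is Hu and Kirsch's; the contribution here is the proof. Identity (6) below replaces the singular perturbation theorem and all four items above. Algebraically, it is the classical orthogonality relation for a Hermitian quadratic pencil (see [La]). The new step is to apply it to a scattering solution and a guided mode at two different wave numbers.

A reader content to quote [HK2], as [HK] does, can stop at the end of §3. So that no work is hidden in that citation, §4 proves the required source result too. There an analogous identity controls the Floquet poles, and the gluing method of Lax and Phillips [LP] replaces the exterior Dirichlet-to-Neumann operator. The half-plane, flux and decay arguments are shortened versions of ideas in [K22, HK2]. Only textbook facts are quoted.

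## 2. The cell problem

This section recalls the standard formulation (see [BS]). Identify the sides of $Q$, so that functions on $Q$ are periodic. For $u=e^{iax_1}v$, the equation $\Delta u+\kappa^2u=-e^{iax_1}f$ reads
$$b_{\kappa,a}(v,\psi):=\int_Q\big(\nabla v\cdot\nabla\bar\psi-2ia\,\partial_1v\,\bar\psi+(a^2-\kappa^2)v\bar\psi\big)=\int_Qf\bar\psi\tag{3}$$
for all $\psi\in H^1_0(Q)$ of bounded support. The form is Hermitian when $\kappa$ and $a$ are real.

Let $X$ be the space of periodic $H^1$ functions on $Q_h$ that vanish on $\Gamma$, and let $X^*$ be its antidual. Write $v(x_1,h)=\sum v_ne^{inx_1}$ and $\beta_n=\sqrt{\kappa^2-(n+a)^2}$. Let $Ev$ be the extension of $v\in X$ by $\sum v_ne^{inx_1+i\beta_n(x_2-h)}$ for $x_2>h$.

If $f$ is supported in $Q_h$, then $Ev$ solves (3) exactly when $Tv=f$, where
$$\langle Tv,\psi\rangle=\int_{Q_h}\big(\nabla v\cdot\nabla\bar\psi-2ia\,\partial_1v\,\bar\psi+(a^2-\kappa^2)v\bar\psi\big)-2\pi i\sum_n\beta_nv_n\bar\psi_n .$$
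Since $\beta_n=i|n|+O(1)$, the operator $T:X\to X^*$ is coercive plus compact. Hence it is Fredholm of index zero.

Now take $(\kappa,a)=(k,\mu)$, where $\mu$ is real and not a cut-off value, and put $N=\ker T$. We have
$$\operatorname{Im}\langle T\psi,\psi\rangle=-2\pi\sum_{|n+\mu|<k}\beta_n|\psi_n|^2 .$$
So every $\psi$ in $\ker T$ or $\ker T^*$ has $\psi_n=0$ whenever $|n+\mu|<k$. On such functions $T$ and $T^*$ agree, so the two kernels coincide. Thus
$$Tv=F\text{ is solvable if and only if }F\text{ vanishes on }N.\tag{4}$$

Identify $\psi\in N$ with $E\psi$, so that $M_\mu=e^{i\mu x_1}N$. Only evanescent terms occur, so there is $\delta>0$ with $e^{\delta x_2}N\subset H^1_0(Q)$. Call $v$ *moderate* if $e^{-\delta x_2}v\in H^1_0(Q)$.

By cutting off at large heights, we may use $\psi\in N$ as a test function in (3) whenever the solution is moderate. In the same way, we may test the equation for $\psi$ with any moderate function. Since the form is Hermitian, this gives
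$$b_{k,\mu}(v,\psi)=0\qquad(v\text{ moderate},\ \psi\in N).\tag{5}$$

For complex $(\kappa,a)$ near $(k,\mu)$, continue the $\beta_n$ analytically. This is the branch used in [HK]. Then $\beta_n=i|n|+O(1)$ uniformly and $\operatorname{Im}\beta_n>-\delta/2$. Hence $T$ and $e^{-\delta x_2}E:X\to H_0^1(Q)$ are holomorphic families of bounded operators.

**Lemma.** *Let $T_t:X\to X^*$ and $\Lambda_t:X\to\mathbb C^m$ be norm-continuous in $t$. Suppose $T_{t_0}$ is Fredholm and $\Lambda_{t_0}$ is injective on its kernel. Then, for $t$ near $t_0$,*
$$\|v\|\le C\big(\|T_tv\|+|\Lambda_tv|\big)\qquad(v\in X).$$

*Proof.* The operator $(T_{t_0},\Lambda_{t_0})$ is Fredholm and injective, hence bounded below. A lower bound survives small perturbations. ∎

## 3. Proof of the theorem

Put $s=\sin\theta$ and $c=\cos\theta$. In §2 take $\mu=\alpha$ and $a=\kappa s$, and write $b_\kappa,T_\kappa,E_\kappa$. Define
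$$[v,\psi]_\kappa=\int_Q\big(\nabla v\cdot\nabla\bar\psi+\kappa kc^2\,v\bar\psi\big).$$
Since $b_\kappa(v,\psi)=\int_Q(\nabla v\cdot\nabla\bar\psi-2i\kappa s\,\partial_1v\,\bar\psi-\kappa^2c^2v\bar\psi)$, we have
$$\boxed{\,k\,b_\kappa(v,\psi)-\kappa\,b_k(v,\psi)=(k-\kappa)\,[v,\psi]_\kappa .\,}\tag{6}$$

In the periodic variables the incident wave is $e^{-i\kappa cx_2}$. The scattering problem is therefore
$$T_\kappa v=F_\kappa,\qquad\langle F_\kappa,\psi\rangle=-4\pi i\kappa c\,e^{-i\kappa ch}\,\bar\psi_0 .$$
The total field is $E_\kappa v$ plus the function $e^{-i\kappa cx_2}-e^{i\kappa c(x_2-2h)}$ on $\{x_2>h\}$.

Because $|\alpha|<k$, every $\psi\in N$ has mean zero in $x_1$ for $x_2\ge h$. Consequently $F_\kappa$ vanishes on $N$, and the added function of $x_2$ contributes nothing to $[\,\cdot\,,\psi]_\kappa$.

**Existence and uniqueness in (i).** By (4), the total fields at $\kappa=k$ form a nonempty affine space with direction $N$. Let $v$ be one of them and let $\psi\in N$. Put $u=e^{i\alpha x_1}v$ and $\phi=e^{i\alpha x_1}\psi$. By (5),
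$$2ik\int_Q(s\,\partial_1u-iku)\bar\phi=\int_Q(2iks\,\partial_1v+2k^2c^2v)\bar\psi=[v,\psi]_k-b_k(v,\psi)=[v,\psi]_k .$$
So (2) says that $v$ is orthogonal to $N$ for $[\cdot,\cdot]_k$. This form is an inner product on the finite-dimensional space $N$. Hence exactly one total field satisfies (2). Call its restriction $v_k\in X$.

**Limiting absorption.** Choose a basis $\psi^1,\dots,\psi^m$ of $N$ and put $\Lambda_\kappa v=([E_\kappa v,\psi^j]_\kappa)_j$. Then $\Lambda_kv_k=0$. Also $\Lambda_k$ is injective on $N$, so the Lemma applies.

Let $\kappa\ne k$ be near $k$, and suppose $T_\kappa v=0$ or $T_\kappa v=F_\kappa$. Insert the corresponding field on $Q$ and $\psi=\psi^j$ into (6). Both terms on the left vanish, by (3) and (5). Hence
$$\Lambda_\kappa v=0 .$$

In the homogeneous case the Lemma now gives $v=0$, so $T_\kappa$ is invertible. The solution $v_\kappa=T_\kappa^{-1}F_\kappa$ also satisfies $\Lambda_\kappa v_\kappa=0$. Applying the Lemma to $v_\kappa-v_k$ gives
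$$\|v_\kappa-v_k\|\le C\big(\|F_\kappa-T_\kappa v_k\|+|\Lambda_\kappa v_k|\big)=O(|\kappa-k|),$$
because $F_\kappa-T_\kappa v_k$ and $\Lambda_\kappa v_k$ are holomorphic and vanish at $k$. The formula for the total field extends this estimate to each $Q_H$. This proves (i).

**Part (ii).** We use the following result, known from [HK2] and proved in §4.

**Proposition.** *Assume (A1)–(A3). Every compactly supported source $f\in L^2$ has exactly one outgoing solution in $\tilde D$. Its radiating part satisfies (S1)–(S3).*

Fix a real $\chi\in C_c^\infty(\{|x|<R\})$ equal to $1$ near the defect. A function $\tilde u$ is as required in (ii) exactly when $\tilde u-(1-\chi)u$ is an outgoing solution with source $(\Delta+k^2)((1-\chi)u)$. This source is in $L^2$ and has compact support, so (ii) follows. ∎

## 4. Proof of the Proposition

We increase $h$ when necessary, so that compactly supported sources lie below $x_2=h$.

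### Step 1. The upper half-plane

Let $p$ be a finite sum of modes multiplied by $\chi_\pm$. Then $g=(\Delta+k^2)p\in L^2(D)$ is supported in $|x_1|\le\sigma$, and $g=O(e^{-\delta x_2})$ above $h$ for some $\delta>0$. Suppose that $z$ is $H^1$ on every $\{x_2<H\}$ and that $(\Delta+k^2)z=-g$ above $h$.

Put $Y=(\partial_t-i\beta)\hat z$. Then $\partial_t(e^{i\beta t}Y)=-e^{i\beta t}\hat g$. We claim that (1) is equivalent to
$$\liminf_{t\to\infty}|Y(\omega,t)|=0\quad\text{for almost every }\omega.\tag{7}$$
Fatou's lemma gives (7) from (1). Conversely, assume (7). Since $|e^{i\beta t}|\le1$ for $t\ge0$, two integrations give
$$Y(t)=\int_t^\infty e^{i\beta(\tau-t)}\hat g(\tau)\,d\tau,\qquad \hat z(t)=e^{i\beta(t-h)}\hat z(h)+\int_h^te^{i\beta(t-\tau)}Y(\tau)\,d\tau .\tag{8}$$
Thus $\|Y(t)\|_{L^2}=O(e^{-\delta t})$, which is stronger than (1). It also follows that $\|z(\cdot,t)\|_{L^2}$ is bounded in $t$. By interior estimates, so is the $H^1$ norm of $z$ on $\mathbb R\times(t,t+1)$.

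### Step 2. Energy flux

*Claim. If $w=z+p$ is an outgoing solution without source in $D$ or $\tilde D$, then*
$$p=0,\qquad \hat w(t)=e^{i\beta(t-h)}\hat w(h),\qquad \hat w(\omega,h)=0\ \text{ for a.e. }|\omega|<k.\tag{9}$$

Put $J(w)=\operatorname{Im}(\bar w\nabla w)$. Test the equations for $w$ and $z$ with $\eta w$ and $\eta z$, where $\eta\in C_c^\infty(\mathbb R^2)$ is real. The imaginary parts give
$$\operatorname{div}J(w)=0,\qquad\operatorname{div}J(z)=-\operatorname{Im}(g\bar z)\qquad\text{on }\mathbb R^2 .$$
Integrate the second equation over $\{x_2<t\}$. By Plancherel and Step 1,
$$-\operatorname{Im}\int g\bar z=\lim_{t\to\infty}\operatorname{Im}\int(i\beta\hat z+Y)\overline{\hat z}\,d\omega=\lim_{t\to\infty}\int_{-k}^k\beta\,|\hat z(\omega,t)|^2d\omega=:L\ge0 .$$

Every term of $V=J(w)-J(z)$ contains $p$, and so decays exponentially in $x_2$. We may therefore test $\operatorname{div}V=\operatorname{Im}(g\bar z)$ with the function of $x_1$ that equals $1$ for $|x_1|\le\ell$ and falls linearly to $0$ at $|x_1|=2\ell$. For $\ell>\sigma$ this gives
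$$\frac1\ell\int_{\ell<x_1<2\ell}V_1-\frac1\ell\int_{\ell<-x_1<2\ell}V_1=-L .$$

Write $\phi^\pm=\sum_\mu\phi_\mu^\pm$ with $\phi_\mu^\pm\in M_\mu^\pm$, and let $\ell\to\infty$. Terms containing $z$ are $O(\ell^{-1/2})$ by Cauchy–Schwarz. Terms pairing different $\mu$ give bounded geometric sums over the cells, so they are $O(\ell^{-1})$. What remains is
$$\frac1{4\pi}\sum_\mu\big(B(\phi_\mu^+,\phi_\mu^+)-B(\phi_\mu^-,\phi_\mu^-)\big)=-L .$$
The signs force $\phi^\pm=0$ and $L=0$. Hence $g=0$, and (8) gives (9).

Taking $w=0$ shows in particular that the decomposition $z+p$ is unique.

### Step 3. The periodic domain

*Claim. In $D$, each compactly supported $f\in L^2$ has a unique outgoing solution $Gf$. Its radiating part satisfies*
$$\|z\|_{H^1(Q_H+2\pi ne_1)}=O(|n|^{-3/2})\qquad\text{for every }H.\tag{10}$$
*For each disc $\Omega$, the map $G:L^2(\Omega)\to H^1(\Omega)$ is bounded.*

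Write $f_a=\sum_n f(\cdot+2\pi ne_1)e^{-2\pi ina}$ for the Floquet transform. Its inverse is $f=\int_0^1f_a\,da$.

*Uniqueness.* By (9), an outgoing solution $w$ without source is $H^1$ on each $\{x_2<H\}$, and $w_a\in M_a$ for almost every $a$. We show next that only finitely many $a$ modulo $1$ are propagative. Hence $w=0$.

*The poles.* Let $\mu$ be propagative. By (A1), §2 applies at $(k,\mu)$. Keep $\kappa=k$ and vary $a$. The analogue of (6) is
$$b_{k,a}(v,\psi)-b_{k,\mu}(v,\psi)=(a-\mu)\int_Q\big(-2i\partial_1v+(a+\mu)v\big)\bar\psi .\tag{11}$$
Define $\Lambda_av$ by evaluating the last integral at $E_av$ and a basis $(\psi^j)$ of $N$. At $a=\mu$, that integral is the form $B$ written in periodic variables. So (A2) makes $\Lambda_\mu$ injective on $N$, and the Lemma applies.

If $T_av=q\in L^2(Q_h)$, then (3), (5) and (11) give $(a-\mu)\Lambda_av=(\int q\,\overline{\psi^j})_j$. Hence
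$$\|v\|\le C\|q\|_{L^2}/|a-\mu|\qquad\text{for complex }a\neq\mu\text{ near }\mu .$$
In particular $T_a$ is invertible there. The propagative numbers are therefore isolated. They form a closed set, since $T_a$ is continuous for real $a$, so there are finitely many modulo $1$.

For nonpropagative $a$, let $U_a$ be the upward $a$-quasiperiodic solution with source $f_a$. Regard it as a $1$-periodic function of $a$ with values in $H^1$ of any bounded set. It is analytic except at two kinds of points.

- At a propagative $\mu$ it has at most a simple pole, by the last estimate. Multiplying its equation by $a-\mu$ shows that $\phi_\mu:=2\pi i\operatorname{Res}_\mu U_a$ lies in $M_\mu$.
- At a cut-off value $a_0$, the operator $T_{a_0}$ is invertible by (A1). So $U_a$ is continuous there. Like the $\beta_n$, it is analytic in $|a-a_0|^{1/2}$ on each side.

*Removing the poles.* Put $\eta=\chi_+-\chi_+(\cdot-2\pi)\in C_c^\infty(\mathbb R)$ and
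$$\phi=\sum_\mu\phi_\mu,\qquad g=(\Delta+k^2)(\chi_+\phi),\qquad P_a=\sum_\mu\frac{(\eta\phi_\mu)_a}{1-e^{-2\pi i(a-\mu)}} .$$
We have $\eta\phi_\mu=\chi_+\phi_\mu-e^{2\pi i\mu}(\chi_+\phi_\mu)(\cdot-2\pi e_1)$. Applying $\Delta+k^2$ and then the Floquet transform gives $(\Delta+k^2)P_a=g_a$.

The $2\pi$-translates of $\eta$ sum to $1$, so $(\eta\phi_\mu)_\mu=\phi_\mu$. Hence $z_a:=U_a-P_a$ has no poles. Set $z=\int_0^1z_a\,da$. Then $(\Delta+k^2)z=-f-g$, so $z+\chi_+\phi$ is a solution with source $f$.

*Decay.* By quasiperiodicity,
$$z(\cdot+2\pi ne_1)=\int_0^1e^{2\pi ina}z_a\,da .$$
Let $d$ be the distance from $a$ to the cut-off values. The function $z_a$ is continuous and periodic in $a$, with $\partial_az_a=O(d^{-1/2})$ and $\partial_a^2z_a=O(d^{-3/2})$.

Integrate by parts once, gaining a factor $1/|n|$. In the resulting integral, the set $d<1/|n|$ contributes $O(|n|^{-1/2})$. Its complement contributes the same order after a second integration by parts. This proves (10).

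*Radiation.* For nonpropagative $\omega$,
$$\hat z(\omega,t)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}(U_\omega-P_\omega)(x_1,t)\,e^{-i\omega x_1}dx_1 .$$
The contribution of $U_\omega$ is a multiple of $e^{i\beta(\omega)t}$. That of $P_\omega$ decays exponentially, together with its derivative. So (7) holds, and hence (1).

Finally, split $\phi=\phi^++\phi^-$ with $\phi^\pm\in M^\pm$, and subtract the source-free solution $\phi^-$:
$$Gf:=z+\chi_+\phi-\phi^-=\big[z-(1-\chi_+-\chi_-)\phi^-\big]+\chi_+\phi^+-\chi_-\phi^- .$$
The correction in the bracket has bounded support in $x_1$ and decays exponentially in $x_2$. So $Gf$ is outgoing and (10) persists. The construction is linear in $f$, and its bounds are uniform on the unit ball of $L^2(\Omega)$. This proves the claim.

### Step 4. Uniqueness in $\tilde D$

Let $w$ be an outgoing solution in $\tilde D$ with a compactly supported $L^2$ source. Then $(1-\chi)w$ is such a solution in $D$. By Step 3, the radiating part of $w$ satisfies (10).

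Suppose the source is zero, so that (9) holds. By (10), $w(\cdot,h)\in L^1\cap H^{1/2}$, and so $\hat w(\cdot,h)$ is bounded. Therefore
$$\|w\|^2_{H^1(\{x_2>h\})}=\int_{|\omega|>k}\frac{1+\omega^2+|\beta|^2}{2|\beta|}\,|\hat w(\omega,h)|^2d\omega<\infty .$$
Thus $w\in H_0^1(\tilde D)$, and (A3) gives $w=0$.

### Step 5. Existence in $\tilde D$

Let $\Omega$ be an open disc containing the supports of $f$ and $\chi$. For $q\in L^2(\Omega)$, put $w_0=G(q|_D)$, and let $w_1$ solve the Poisson problem
$$-\Delta w_1=q+k^2w_0\ \text{ in }\tilde D\cap\Omega,\qquad w_1-(1-\chi)w_0\in H^1_0(\tilde D\cap\Omega).$$
Note that $w_0$ satisfies the same differential equation in $D\cap\Omega$. Extend both functions by zero, and put
$$\zeta=w_1-w_0\in H_0^1(\Omega),\qquad w=(1-\chi)w_0+\chi w_1=w_0+\chi\zeta .$$
By the product rule, $w$ is an outgoing solution in $\tilde D$ with source $q-Kq$, where
$$Kq=k^2\chi\zeta+2\nabla\chi\cdot\nabla\zeta+\zeta\Delta\chi .$$

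*The operator $K$ is compact on $L^2(\Omega)$.* Away from the defect, $\zeta$ is harmonic and vanishes on $\Gamma$. Caccioppoli's inequality therefore gives $\|Kq\|_{L^2}\le C\|\zeta\|_{L^2}$. The map $q\mapsto\zeta$ is bounded into $H^1_0(\Omega)$, so Rellich's theorem applies.

*The operator $I-K$ is injective.* If $q=Kq$, then $w=0$ by Step 4. Near the defect we then have $w_1=0$ and $q+k^2w_0=k^2(\zeta+w_0)=0$. So $w_1$ also satisfies its equation in $D\cap\Omega$ and vanishes on $\Gamma$. Hence $\zeta\in H^1_0(D\cap\Omega)$ is harmonic. It follows that $\zeta=0$ and $q=Kq=0$.

By the Fredholm alternative we may take $q=(I-K)^{-1}f$. The corresponding $w$ is the required solution.

### Step 6. The Sommerfeld conditions

**(S1)** follows from (10), since $\sum_{n\ge1} n^{2\rho-3}<\infty$ for $\rho<1$.

**(S2).** By (10) and interior estimates, $|z|+|\nabla z|=O(|x_1|^{-3/2})$ in each closed horizontal strip above $\Gamma$. So we may assume $x_2\ge h+1$. Recall that
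$$\Phi(x,y):=\frac i4H^{(1)}_0(k|x-y|)=\frac i{4\pi}\int e^{i\omega(x_1-y_1)+i\beta|x_2-y_2|}\,\frac{d\omega}\beta .$$
With $y^*=(y_1,2h-y_2)$, the inverse Fourier transform of (8) is
$$z(x)=2\int_{y_2=h}\partial_{y_2}\Phi(x,y)\,z(y)\,dy_1+\int_{y_2>h}\big(\Phi(x,y)-\Phi(x,y^*)\big)g(y)\,dy .$$
Both densities are integrable. Split the integrals at $|y|=r/2$.

For $|y|\le r/2$, the kernels and their gradients are uniformly $O(r^{-1/2})$. For fixed $y$ they satisfy (S2), uniformly in the direction of $x$. Dominated convergence gives (S2) for this part.

For $|y|>r/2$, the volume integral contributes an exponentially small amount to $z$ and $\nabla z$. In the line integral the density is $O(r^{-3/2})$, while the kernel and its gradient are $O(x_2|x-y|^{-3/2})$. Its contribution is therefore $O(r^{-3/2}x_2^{1/2})=O(r^{-1})$. This proves (S2).

**(S3).** Split $\partial_rz-ikz$ with a smooth cutoff in $x_2$. By (S2), the part above $h$ tends to zero in $L^2(S_r)$.

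The other part is supported on arcs of the circle of bounded length. Extend a cut-off test function from these arcs to $\Psi\in H^1(\mathbb R^2)$, supported within distance $1$ of them. This can be done with $\|\Psi\|_{H^1}$ bounded by a constant times the $H^{1/2}$ norm, uniformly in $r$. For large $r$, Green's formula gives
$$\int_{S_r}\partial_rz\,\bar\Psi=\int_{D\cap\{|x|<r\}}(\nabla z\cdot\nabla\bar\Psi-k^2z\bar\Psi)-\int_{\Gamma\cap\{|x|<r\}}\partial_\nu z\,\bar\Psi .$$

We use Nečas's estimate [M, Theorem 4.24]: on a bounded Lipschitz domain, every $v\in H_0^1$ with $\Delta v\in L^2$ satisfies
$$\|\partial_\nu v\|_{L^2(\text{boundary})}\le C\big(\|v\|_{H^1}+\|\Delta v\|_{L^2}\big).$$
Apply it to $z$ times translates of a fixed cutoff. By periodicity, the constant does not depend on the translate. Together with (10) and the trace theorem, it shows that the right side of Green's formula is $O(r^{-3/2})\|\Psi\|_{H^1}$. The trace theorem gives the same bound for $\int_{S_r}z\bar\Psi$. This proves (S3), and with it the Proposition. ∎

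## 5. A remark on varying the angle

Assume (A2), fix $k$, and vary the angle. The argument of §3, with (11) in place of (6), shows that the total fields converge to the unique total field $u'$ satisfying
$$\int_Q\partial_1u'\,\bar\phi=0\qquad\text{for all }\phi\in M_\alpha .$$
Kirsch [K23] studied this way of selecting a solution for periodic layers. It agrees with limiting absorption exactly when $u$ also satisfies this condition.

Theorem 4.8 of [HK], offered there as a second derivation of (2), asserts that receding point sources select $u$. Its stationary phase argument uses continuity in the angle, and so appears to need this additional condition. That statement is neither used nor claimed here.
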